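\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Pr{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\begin{document}
\title[Glauber dynamics in high dimensions]{A short proof of fixation for zero-temperature Glauber dynamics in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In zero-temperature Glauber dynamics on $\Z^d$, each spin is repeatedly reset to agree with the majority of its neighbours. Suppose that the initial spins are independent, each being `$+$' with probability $p$, and let $p_c(\Z^d)$ be the threshold above which every spin is eventually `$+$'. Morris proved that $p_c(\Z^d) \to 1/2$ as $d \to \infty$, using results on majority bootstrap percolation and a quantitative form of a theorem of Fontes, Schonmann and Sidoravicius. We give a short proof which quotes neither, and which shows that $p_c(\Z^d) \le 1/2 + 10\sqrt{(\log d)/d}$.
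\end{abstract}

\maketitle

\section{Introduction}\label{intro}

At zero temperature, the dynamics of the Ising model reduces to a majority rule. It is believed that on $\Z^d$, with $d \ge 2$, an arbitrarily small bias in a random initial state is enough to decide the final value of every spin. Morris~\cite{Mor} proved that the bias needed tends to zero as the dimension grows. The purpose of this article is to give a short and self-contained proof of his theorem.

The model is defined as follows. Every vertex of $\Z^d$ is in state `$+$' or `$-$', and carries its own Poisson clock of rate one. Whenever its clock rings, a vertex is \emph{updated}: it takes the state held by the majority of its $2d$ neighbours, a tie being settled by a fair coin. At time $0$ each vertex is `$+$' with probability $p \in [0,1]$. The initial states, clocks and coins are all independent. The system \emph{fixates at} `$+$' if each vertex is `$+$' at all sufficiently large times, and we set
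$$p_c(\Z^d) \; := \; \inf\big\{ p \,:\, \Pr\big(\Z^d \textup{ fixates at `$+$'} \big) = 1 \big\}.$$
A theorem of Arratia~\cite{Arr} implies that $p_c(\Z) = 1$. In higher dimensions the central open problem is the following (see~\cite{GS,Mor}).

\begin{conj}[Folklore]\label{folklore}
If $d \ge 2$, then $p_c(\Z^d) = 1/2$.
\end{conj}

Fontes, Schonmann and Sidoravicius~\cite{FSS} showed by a multi-scale argument that $p_c(\Z^d) < 1$ for every $d \ge 2$. Gheissari and Sly~\cite{GS} have recently proved an analogue of this at low positive temperature in two dimensions. On regular trees, Caputo and Martinelli~\cite{CM} showed that the threshold tends to $1/2$ with the degree. Morris~\cite{Mor} obtained the corresponding result for $\Z^d$, in the form $p_c(\Z^d) \le 1/2 + \eps$ whenever $\eps^2 d \ge 10^{10} \log d$. We shall prove his theorem with a smaller constant. (All logarithms are natural.)

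\begin{thm}\label{main}
For every $d \ge 2$,
$$\frac{1}{2} \; \le \; p_c(\Z^d) \; \le \; \frac{1}{2} \, + \, 10 \sqrt{\frac{\log d}{d}}.$$
In particular, $p_c(\Z^d) \to 1/2$ as $d \to \infty$.
\end{thm}

The proof in~\cite{Mor} clears a large block of `$-$' spins in three stages. There are two couplings with modified bootstrap processes, the first of which relies on an estimate of Balogh, Bollob\'as and Morris~\cite{BBM}, and then a third argument removes the spins that remain. Fixation is deduced from a block version of the theorem of~\cite{FSS}, with explicit dependence on $d$, which is obtained by adjusting the proof given there.

We simplify both halves. In place of the three stages we use a single sequence of sets, defined from the initial state, which confines the `$-$' spins and also gives the order in which they disappear. In place of the theorem of~\cite{FSS} we prove a short recursion. It rests on two facts: the `$-$' spins cannot leave a product set $I_1 \times \dots \times I_d$, and inside such a set the lexicographically last of them retreats at least as fast as a simple random walk. Apart from the standard construction of the process and textbook facts about Markov chains, the only result we quote is Hoeffding's inequality.

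Several of the ingredients come from earlier work. The idea of holding back part of the threshold for later generations, and of counting witnesses sphere by sphere, is from~\cite{BBM}, and is used throughout~\cite{Mor}. Our sets $B_j$ are essentially those of Koval and Peres~\cite[Section~2.1]{KP}, who showed that their union is closed under majority bootstrap percolation, and proved an estimate like Lemma~\ref{rare}. What we add is that the same sets force the dynamics to die out (Lemma~\ref{clear}). The plan of the recursion, in which sparse defects are eroded before outside influence can arrive, is that of~\cite{FSS} (see also~\cite{GS}), and Lemma~\ref{paths} is the usual bound on the speed of influence, as in~\cite{FSS,Mor}. Covering rare defects by means of a maximal separated family is a standard device, which also appears in~\cite{KP}. Finally, Lemma~\ref{erode} condenses the layer-by-layer erosion of~\cite{FSS} into one step, using a quadratic test function of the kind applied by Blanquicett~\cite{Bla} to a single segment. Much sharper erosion bounds are known in fixed dimension~\cite{CMST,Lac}, but we shall not need them.

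In Section~\ref{badsec} we define the quantity to be estimated, and outline the argument. We bound this quantity at time $7d^3$ in Section~\ref{startsec}, and pass from one time scale to the next in Section~\ref{stepsec}. Theorem~\ref{main} is deduced in Section~\ref{proofsec}.

\section{Bad vertices}\label{badsec}

We assume in Sections~\ref{badsec}--\ref{stepsec} that $d \ge 3$. Write $\Gamma(x)$ for the set of neighbours of $x$, and $e_1,\ldots,e_d$ for the standard basis vectors.

We use the graphical construction (see~\cite{Lig}): a coin is attached to each clock-ring, and the same clocks and coins are used for all initial states. For $S \subset \Z^d$, let $M_s(S)$ be the set of `$-$' vertices at time $s$, when $S$ is the set of `$-$' vertices at time $0$. The majority rule is monotone, so $S \subset S'$ implies $M_s(S) \subset M_s(S')$. Let $A$ denote the random initial set of `$-$' vertices, so that the process we care about is $M_s(A)$.

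A \emph{product set} is a set $I_1 \times \dots \times I_d$, where the $I_i$ are finite subsets of $\Z$. They need not be intervals.

\begin{obs}\label{trap}
If $R$ is a product set and $S \subset R$, then $M_s(S) \subset R$ for all $s \ge 0$. Moreover, $M_s(S)$ depends only on $S$ and on the clocks and coins in $R$ up to time $s$.
\end{obs}

\begin{proof}
If $x \notin R$, then $x_i \notin I_i$ for some $i$, and so $\Gamma(x) \cap R \subset \{x - e_i, x + e_i\}$. Since $2 < d$, an update outside $R$ has no effect while all the `$-$' vertices lie in $R$.
\end{proof}

Call an integer $t$ a \emph{scale} if $t \ge \max\{d^3,10^4\}$, and let $Q_t := \{-t^2,\ldots,t^2\}^d$. Every scale satisfies
\begin{equation}\label{scale}
t \ge 250d, \qquad |Q_t| \le t^{3d} \qquad \text{and} \qquad e^{-t^2} \le t^{-200d^3},
\end{equation}
the last because $t \ge d^3$ and $t \ge 200 \log t$.

Let $F_t(x)$ be the event that there exist a self-avoiding path $x = y_1, y_2, \ldots, y_n$, with $n = t^2$, and times $t \ge s_1 > \dots > s_n > 0$, such that the clock of $y_j$ rings at time $s_j$ for each $j$. Note that any such path lies in $x + Q_t$.

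\begin{lemma}\label{paths}
Let $t$ be a scale and $x \in \Z^d$. Then $\Pr(F_t(x)) \le e^{-t^2}$. If $F_t(x)$ does not occur, then for every $s \le t$,
$$x \in M_s(A) \quad \Longleftrightarrow \quad x \in M_s\big(A \cap (x + Q_t)\big).$$
\end{lemma}

\begin{proof}
There are at most $(2d)^n$ paths, and for each of them the expected number of suitable sequences of times is $t^n/n!$. Hence
$$\Pr\big(F_t(x)\big) \; \le \; \frac{(2dt)^n}{n!} \; \le \; \left( \frac{2ed}{t} \right)^{t^2} \; \le \; e^{-t^2}.$$
Now let $s(y)$ be the first time at which the two processes in the statement disagree at $y$. If $y \in x + Q_t$ and $s(y) < \infty$, then the clock of $y$ rings at time $s(y) > 0$. Both processes use the same coin, so some neighbour $z$ of $y$ has $s(z) < s(y)$. If $s(x) \le t$, then repeating this step, starting from $x$, produces a path which shows that $F_t(x)$ occurs.
\end{proof}

The whole proof concerns the probability of the following event.

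\begin{defn}
Given a scale $t$, a vertex $x$ is \emph{$t$-bad} if $F_t(x)$ occurs, or if
$$M_t\big(A \cap (x + Q_t)\big) \; \neq \; \emptyset.$$
Let $Z_t$ be the set of $t$-bad vertices, and let $\beta(t) := \Pr(x \in Z_t)$, which does not depend on $x$.
\end{defn}

By Observation~\ref{trap}, the event $\{x \in Z_t\}$ is determined by the initial states, clocks and coins in $x + Q_t$ up to time $t$. These events are therefore independent for any family of vertices at pairwise $\ell^\infty$-distance greater than $2t^2$. By Lemma~\ref{paths} we have $M_t(A) \subset Z_t$. Hence, by monotonicity and Observation~\ref{trap},
\begin{equation}\label{cover}
M_t(A \cap Q_T) \; \subset \; Z_t \cap Q_T
\end{equation}
for any two scales $t$ and $T$.

We can now outline the proof. Our aim is to show that $\beta(t) \le t^{-25d^2}$ along a sequence of scales. At the first scale, $t = 7d^3$, seven rounds of updates suffice to clear $Q_t$, unless the initial state contains a very unlikely local pattern. This is the only place where we need $d$ to be large. Given the bound at scale $t$, we set $T = t^{7d}$. With very high probability the $t$-bad vertices of $Q_T$ are covered by $50d$ small cubes, and so lie in a product set with at most $t^{3d}$ elements. Such a set is cleared well before time $T$, which gives the bound at scale $T$. The Borel--Cantelli lemma then yields fixation.

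\section{A bound at time $7d^3$}\label{startsec}

Throughout this section $p = 1/2 + \eps$, where
\begin{equation}\label{hyp}
0 < \eps \le 1/2 \qquad \text{and} \qquad \eps^2 d \ge 100 \log d.
\end{equation}
It follows that $d \ge 400 \log d$, and hence that $d > 3000$ and $\log d > 8$. Setting $r := \lceil 4\sqrt{d} \, \rceil$, we therefore have
\begin{equation}\label{room}
6r + 6 \; \le \; 28 \sqrt{d} \; \le \; \eps d.
\end{equation}

We split the threshold $d$ into seven positive parts, $r_0 := d - 6r$ and $r_1 = \dots = r_6 := r$. Define $B_0 := A$ and
$$B_{j+1} \; := \; \big\{ x \in \Z^d \,:\, |\Gamma(x) \cap B_j| \ge r_j \big\} \qquad \text{for } 0 \le j \le 6.$$
These sets need not be nested. Our first lemma, which is deterministic, says that only $B_7$ can prevent a cube from being cleared.

\begin{lemma}\label{clear}
Let $Q$ be a cube with $Q \cap B_7 = \emptyset$, and let $\tau > 0$. If every clock in $Q$ rings in each of the intervals $(j\tau, (j+1)\tau]$, $0 \le j \le 6$, then $M_{7\tau}(A \cap Q) = \emptyset$.
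\end{lemma}

\begin{proof}
Set $U_j := Q \cap (B_j \cup \dots \cup B_7)$, so that
$$A \cap Q \; \subset \; U_0 \; \supset \; U_1 \; \supset \; \cdots \; \supset \; U_7 \; = \; \emptyset.$$
We show by induction that $M_{j\tau}(A \cap Q) \subset U_j$. By Observation~\ref{trap}, only the vertices of $Q$ need be considered.

Let $0 \le j \le 6$ and $x \in Q \setminus U_{j+1}$. For each $j \le i \le 6$ we have $x \notin B_{i+1}$, so $x$ has fewer than $r_i$ neighbours in $B_i$. Since $U_j \subset B_j \cup \dots \cup B_6$, it follows that
$$|\Gamma(x) \cap U_j| \; < \; r_j + \dots + r_6 \; \le \; d.$$
Thus, while all the `$-$' vertices lie in $U_j$, every update in $Q \setminus U_{j+1}$ results in `$+$'. In particular, if they lie in $U_j$ at time $j\tau$, then they do so at all later times. By time $(j+1)\tau$ every vertex of $Q$ has been updated again, and so they then lie in $U_{j+1}$.
\end{proof}

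To bound the density of $B_7$ we use Hoeffding's inequality~\cite{Hoe}: if $X$ is a finite sum of independent random variables $X_y \in [0,c_y]$, and $\lambda > 0$, then
$$\Pr\big(X \ge \Ex X + \lambda\big) \; \le \; \exp\bigg( - \frac{2\lambda^2}{\sum_y c_y^2} \bigg).$$

\begin{lemma}\label{rare}
$\Pr(x \in B_7) \le \exp(-d^3)$ for every $x \in \Z^d$.
\end{lemma}

\begin{proof}
We may take $x = 0$. Let $L_j := \{y \in \Z^d : \|y\|_1 = j\}$. A vertex of $L_j$ has at most $j$ neighbours in $L_{j-1}$, one for each non-zero coordinate, and its other neighbours are in $L_{j+1}$.

Suppose that $0 \in B_7$, and put $W_j := L_j \cap B_{7-j}$, so $W_0 = \{0\}$. For $0 \le j \le 5$, each vertex of $W_j$ has at least $r - j$ neighbours in $W_{j+1}$. Counting the edges between these two sets gives $(j+1)|W_{j+1}| \ge (r-j)|W_j|$, and so
$$|L_6 \cap B_1| \; = \; |W_6| \; \ge \; \binom{r}{6} \; \ge \; \frac{(3\sqrt{d})^6}{720} \; \ge \; d^3.$$

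Now fix a set $W \subset L_6$ of size $w := d^3$, and let $X$ be the number of edges between $W$ and $A \cap L_7$. Then
$$X \; = \; \sum_{y \in L_7} c_y \mathbf{1}[y \in A], \qquad \text{where} \qquad c_y := |\Gamma(y) \cap W| \le 7.$$
Since $\sum_y c_y \le 2dw$, we have $\Ex X \le (d - 2\eps d)w$ and $\sum_y c_y^2 \le 14dw$. On the other hand, if $W \subset B_1$ then $X \ge (d - 6r - 6)w \ge (d - \eps d)w$, by~\eqref{room}. Hoeffding's inequality and~\eqref{hyp} now give
$$\Pr(W \subset B_1) \; \le \; \exp\left( - \frac{\eps^2 d w}{7} \right) \; \le \; d^{-14w}.$$
There are at most $|L_6|^w \le (2d)^{6w} \le d^{12w}$ choices for $W$, so $\Pr(0 \in B_7) \le d^{-2w} \le e^{-w}$.
\end{proof}

Together, these two lemmas provide the start of the recursion.

\begin{lemma}\label{start}
If~\eqref{hyp} holds, then $t = 7d^3$ is a scale, and $\beta(t) \le t^{-25d^2}$.
\end{lemma}

\begin{proof}
It is a scale because $d > 3000$. Apply Lemma~\ref{clear} with $Q = Q_t$ and $\tau = d^3$. If the origin is $t$-bad, then either $F_t(0)$ occurs, or $Q_t$ meets $B_7$, or some clock in $Q_t$ is silent during one of seven intervals of length $d^3$. By Lemmas~\ref{paths} and~\ref{rare},
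$$\beta(t) \; \le \; e^{-t^2} + 8|Q_t| e^{-d^3} \; \le \; 9t^{3d} e^{-d^3} \; \le \; t^{d^2} e^{-d^3}.$$
Since $t \le d^4$ and $d \ge 400 \log d$, we have $e^{-d^3} \le t^{-26d^2}$, and the lemma follows.
\end{proof}

\section{From time $t$ to time $t^{7d}$}\label{stepsec}

In this section $p$ and $d \ge 3$ are arbitrary. We first show that a product set is cleared in time at most quadratic in its size.

\begin{lemma}\label{erode}
Let $R$ be a product set with $n$ elements, let $S \subset R$, and let $k \in \N$. Then
$$\Pr\big( M_{6n^2k}(S) \neq \emptyset \big) \; \le \; e^{-k}.$$
\end{lemma}

\begin{proof}
By Observation~\ref{trap}, $M_s(S)$ is a Markov chain on the subsets of $R$. List the elements of $R$ in lexicographic order as $v_1 < \dots < v_n$. Let $N_s$ be the largest $i$ such that $v_i \in M_s(S)$, with $N_s = 0$ if there is none.

Suppose that $N_s = i \ge 1$, and let $j \ge i$. Every `$-$' neighbour of $v_j$ precedes $v_j$, and so is one of the $d$ vertices $v_j - e_1, \ldots, v_j - e_d$. An update of $v_j$ therefore results in `$+$' with probability at least $1/2$. Moreover, it can result in `$-$' only if $v_j - e_d$ is `$-$'. In that case $v_j - e_d = v_{j-1}$, and so $j \le i+1$. We conclude that $N_s$ decreases, by at least one, at rate at least $1/2$; and that it increases only by single steps, at rate at most $1/2$.

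The function $f(i) := i(2n+1-i)$ satisfies $f(i+1) - f(i) = 2(n-i)$, and so is increasing on $\{0,\ldots,n\}$. Hence, when $N_s = i \ge 1$, the drift of $f(N_s)$ is at most
$$\frac{1}{2} \cdot 2(n-i) \, - \, \frac{1}{2} \cdot 2(n-i+1) \; = \; -1.$$
If $\theta$ is the first time at which $N_s = 0$, it follows that $f(N_{s \wedge \theta}) + s \wedge \theta$ is a supermartingale, and so $\Ex \theta \le f(n) \le 2n^2$. By Markov's inequality, $\Pr(\theta > 6n^2) \le 1/3$. This holds for every $S \subset R$, so the Markov property gives $\Pr(\theta > 6n^2k) \le 3^{-k}$.
\end{proof}

We can now pass from one scale to the next.

\begin{lemma}\label{step}
Let $t$ be a scale, and let $T = t^{7d}$. If $\beta(t) \le t^{-25d^2}$, then $\beta(T) \le T^{-25d^2}$.
\end{lemma}

\begin{proof}
Since $|Q_T| \le T^{3d} = t^{21d^2}$, we have
\begin{equation}\label{mean}
|Q_T| \, \beta(t) \; \le \; t^{-4d^2}.
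\end{equation}
Let $E$ be the event that $Z_t \cap Q_T$ contains $50d$ vertices at pairwise $\ell^\infty$-distance greater than $2t^2$. Such vertices are $t$-bad independently, so
$$\Pr(E) \; \le \; \big( |Q_T| \, \beta(t) \big)^{50d} \; \le \; t^{-200d^3}.$$

Condition on the initial states, and on the clocks and coins up to time $t$. This determines $Z_t$; suppose that $E$ does not occur. A maximal family of vertices of $Z_t \cap Q_T$ at pairwise distance greater than $2t^2$ then has fewer than $50d$ members, and the cubes of radius $2t^2$ about them cover $Z_t \cap Q_T$. So each of the $d$ coordinate projections of $Z_t \cap Q_T$ has size at most $50d(4t^2+1) \le t^3$, by~\eqref{scale}.

The product of these projections has $n \le t^{3d}$ elements, and by~\eqref{cover} it contains $M_t(A \cap Q_T)$. Since $T - t \ge 6n^2 t^2$, Lemma~\ref{erode} shows that the conditional probability that $M_T(A \cap Q_T) \neq \emptyset$ is at most $e^{-t^2}$. Hence, by Lemma~\ref{paths} and~\eqref{scale},
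$$\beta(T) \; \le \; \Pr\big(F_T(0)\big) + \Pr(E) + e^{-t^2} \; \le \; 3t^{-200d^3} \; \le \; t^{-175d^3} \; = \; T^{-25d^2},$$
as required.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{proofsec}

It remains to show that the origin is `$+$' at the times between consecutive scales as well.

\begin{proof}[Proof of Theorem~\ref{main}]
For the lower bound, suppose that the system almost surely fixates at `$+$' for some $p < 1/2$. At density $1-p$ it would then almost surely fixate at `$+$', by monotonicity, and also at `$-$', by symmetry. This is impossible.

For the upper bound, let $\eps = 10\sqrt{(\log d)/d}$. We may assume that $\eps \le 1/2$, since otherwise the bound is trivial. Then~\eqref{hyp} holds, and in particular $d \ge 3$. Let $p = 1/2 + \eps$, and define $t_0 := 7d^3$ and $t_{k+1} := t_k^{7d}$. By Lemmas~\ref{start} and~\ref{step}, we have $\beta(t_k) \le t_k^{-25d^2}$ for every $k \ge 0$.

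Fix $k$, and write $t = t_k$ and $T = t_{k+1}$. Suppose that the origin is `$-$' at some time $s \in [t,T]$, and that $F_T(0)$ does not occur. Then $0 \in M_s(A \cap Q_T)$, by Lemma~\ref{paths}. The empty set is absorbing, so $M_t(A \cap Q_T) \neq \emptyset$, and by~\eqref{cover} the cube $Q_T$ contains a $t$-bad vertex. Using Lemma~\ref{paths} and~\eqref{mean}, we obtain
$$\Pr\big( 0 \in M_s(A) \textup{ for some } s \in [t_k,t_{k+1}] \big) \; \le \; \exp\big( -t_{k+1}^2 \big) \, + \, t_k^{-4d^2}.$$
The right-hand side is summable in $k$. By the Borel--Cantelli lemma, the origin is almost surely `$+$' at all sufficiently large times. The same is true of each of the countably many vertices, by translation invariance, and so $p_c(\Z^d) \le 1/2 + \eps$.
\end{proof}

We end with two remarks. First, for any fixed $d \ge 3$ and any scale $t$ we have $\beta(t) \le e^{-t^2} + (1-p)|Q_t|$, which is at most $t^{-25d^2}$ when $p$ is close enough to $1$. Using this in place of Lemma~\ref{start}, the same argument reproves the bound $p_c(\Z^d) < 1$ of~\cite{FSS} for $d \ge 3$.

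Second, Morris~\cite{Mor} comments, without proof, on the variant in which a tie results in `$+$' with probability $\alpha \in (0,1)$. The law of the coins enters our upper bound only in Lemma~\ref{erode}, so that bound holds unchanged for $\alpha \ge 1/2$. We make no claim about $\alpha < 1/2$.

\end{document}
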